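\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.5cm]{geometry}

\title{A second moment proof of transport\\ in the random Kronig-Penney model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Oo}{{\cal O}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the lower transport bound of Drabkin, Kirsch and Schulz-Baldes for random Dirac potentials on $\ZM$. It uses the second moment of a single solution and the constancy of the Wronskian. The same argument raises the exponent for the $q$-th moment of the position from $\frac{2q-5}{3}$ to $\frac{2q-1}{3}$.
\end{abstract}


\section{Main results}
\label{sec-main}

Let $\omega=(v_n)_{n\in\ZM}$ be bounded real i.i.d.\ random variables with mean $\bar v$ and variance $\sigma^2$. The random Kronig-Penney model is the operator
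$$
H_\omega\;=\;-\,\frac{d^2}{dx^2}\,+\,\sum_{n\in\ZM}v_n\,\delta_n
$$
on $L^2(\RM)$. For an integer $l\geq 1$, the function $\sin(\pi lx)$ vanishes at every scatterer, so it solves the Schr\"odinger equation at $E_l=(\pi l)^2$ for all $\omega$. Drabkin, Kirsch and Schulz-Baldes \cite{DKS} showed that these critical energies force the time-averaged moments
$$
M_q(T)\;=\;\frac{2}{T}\int_0^\infty dt\;e^{-\frac{2t}{T}}\,e^{\imath H_\omega t}\,|X|^q\,e^{-\imath H_\omega t}
$$
of the position operator to grow. Let $G^z_\omega(x,y)$ be the kernel of $(H_\omega-z)^{-1}$. For $a\in\RM\setminus\ZM$ and an interval $J$ of energies, set
\begin{equation}
\label{eq-moment}
M^J_q(a,T)\;=\;\frac{1}{\pi T}\int_J dE\int_\RM dx\;|x|^q\,\bigl|G_\omega^{E+\imath/T}(x,a)\bigr|^2\;.
\end{equation}
For $J=\RM$ this is the Plancherel expression for the diagonal entry $\langle a|M_q(T)|a\rangle$ used in \cite[Section~4.1]{DKS}, and we take it as the definition of that entry. In particular, $\langle a|M_q(T)|a\rangle\geq M^J_q(a,T)$ for every $J$.

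\begin{theo}
\label{theo-main}
Let $\bar v\neq 0$, $a\in\RM\setminus\ZM$ and $q>0$. Choose $l\geq 1$ with $la\notin\ZM$, for instance $l=1$, and let $J$ be any open interval containing $E_l$. Then there is $c>0$ such that
\begin{equation}
\label{eq-mean}
\EE\,M^J_q(a,T)\;\geq\;c\;T^{\frac{2q-1}{3}}\;,\qquad T\geq 1\;.
\end{equation}
Moreover, for almost every $\omega$ there is $c_\omega>0$ such that
\begin{equation}
\label{eq-as}
M^J_q(a,T)\;\geq\;c_\omega\;T^{\frac{2q-1}{3}}\,(1+\log T)^{-2}\;,\qquad T\geq 1\;.
\end{equation}
\end{theo}

This contains the main theorem of \cite{DKS}, their Theorem~1, which is the lower bound $C_\alpha T^{\frac{2q-5}{3}-\alpha}$ on $\langle a|M_q(T)|a\rangle$ for $q>\frac52$, $\alpha>0$ and $T>1$, proved there for the disorder average. The interval $J$ is kept in the statement because a Dirac state has infinite norm, and its high energy part makes \eqref{eq-moment} infinite for $J=\RM$ (see Section~\ref{sec-compl}). The substance of the result, here as in the proof in \cite{DKS}, is a bound on the contribution of energies close to $E_l$. Our proof also covers square integrable initial states.

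\vspace{.2cm}

The exponent can be guessed as follows. At distance $\varepsilon$ from $E_l$, inside the band of the averaged operator, waves have velocity of order $\varepsilon^{\frac12}$ and localization length of order $N=\varepsilon^{-1}$. They travel this length in time $T=N^{\frac32}$. Their spectral weight is of order $\varepsilon^{\frac12}$, so they should contribute $N^{q-\frac12}=T^{\frac{2q-1}{3}}$.

\vspace{.2cm}

These scales are the ones found in \cite{DKS}. The proof there follows the treatment of random polymers in \cite{JSS}. It brings the transfer matrices to a normal form, expands modified Pr\"ufer variables, proves a large deviation estimate uniformly over pairs of sites and a net of real energies, perturbs to complex energies, and concludes with Weyl $m$-functions. We replace all of this by two lemmas on the solution $u$ with $u(0)=0$ and $u'(0)=1$, both proved directly at complex energy. Lemma~\ref{lem-moment} says that $\sum_{|n|\leq 3N}|u(n)|^2$ has bounded expectation. Lemma~\ref{lem-tail} is deterministic and bounds the tail of the Green function from below by the inverse of this sum. Jensen's inequality then gives \eqref{eq-mean}. A remark in \cite[Section~4.1]{DKS} considers Jensen's inequality and discards it, because the $m$-functions are correlated with the transfer matrices. This obstacle does not arise here, as the lower bound involves only one random quantity. The expansions of the Lyapunov exponent and the integrated density of states in \cite[Theorem~2]{DKS} are neither used nor reproved.

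\vspace{.2cm}

The closest later work is by Nakano and Xia \cite{NX}. They treat a discrete model with the same type of critical energy, the period-two mosaic operator with positive potentials. For it they already obtain the power $\frac{2q-1}{3}$, a matching upper bound on the exponent, and an almost sure lower bound that loses only a power of $\log\log T$. They work with rescaled products of transfer matrices and their stability at complex energies and, like Lemma~\ref{lem-tail}, convert the jump at the source into distant mass using both half-lines. Their result suggests that the exponent in \eqref{eq-mean} is optimal for bounded $J$ and $q>\frac12$, but we prove no upper bound. For divergence-type Jacobi operators, Li, Wang and Zhang \cite{LWZ} obtain transport bounds by Pr\"ufer variables and large deviations.

\vspace{.2cm}

Several tools used below are also borrowed. Deducing transport from upper bounds on solutions through \eqref{eq-moment} is the method of \cite{DT,JSS}. That a source not orthogonal to a solution must be felt on at least one side is used in \cite[Section~2]{DLS}. The passage to a difference equation is classical \cite[Chapter~III.2]{AGHH}. Moment bounds on solutions based on independence are familiar for decaying and critically scaled random potentials \cite{KLS,RV}.


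\section{Analytical set-up}
\label{sec-setup}

\subsection{Solutions and the Green function}

By a solution at energy $z\in\CM$ we mean a continuous function $f$ with
\begin{equation}
\label{eq-solution}
-f''\;=\;z\,f\quad\mbox{on }\RM\setminus\ZM\;,\qquad f'(n+)-f'(n-)\;=\;v_n\,f(n)\quad\mbox{for }n\in\ZM\;.
\end{equation}
The self-adjoint operator $H_\omega$ acts as $-\frac{d^2}{dx^2}$ on the continuous functions in $H^2(\RM\setminus\ZM)$ obeying these jump conditions \cite[Chapter~III.2]{AGHH}. Only the basic properties of its Green function are needed. For $\Im m(z)>0$, the function $g=G^z_\omega(\,\cdot\,,a)$ is continuous, satisfies \eqref{eq-solution} away from $a$, has $g'(a+)-g'(a-)=-1$, and depends continuously on $z$.

\vspace{.2cm}

Throughout, the $v_n$ lie in the compact support of their distribution. The positive constants $c$ and $C$, and those implicit in $\Oo$, may change from line to line. They depend only on that distribution and on $a$, $l$, $q$ and $J$.

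\subsection{Values at the lattice points}

Write $z=k^2$, $s=\frac{\sin k}{k}$ and $f_n=f(n)$. Both $s$ and $\cos k$ are entire functions of $z$. If $-f''=zf$ on $(n,n+1)$, then
\begin{equation}
\label{eq-cell}
f_{n+1}\;=\;\cos(k)\,f_n\,+\,s\,f'(n+)\;,\qquad f_n\;=\;\cos(k)\,f_{n+1}\,-\,s\,f'((n+1)-)\;.
\end{equation}
Together with the jump condition, this shows that every solution satisfies
\begin{equation}
\label{eq-rec}
f_{n+1}+f_{n-1}\;=\;(2\cos(k)+s\,v_n)\,f_n\;.
\end{equation}
Furthermore, if $|z-E_l|\leq 1$ and $f$ is a solution on $(n-1,n+1)$, then
\begin{equation}
\label{eq-local}
|f_n|\,+\,|f'(n\pm)|\;\leq\;C\,\|f\|_{L^2(n-1,n+1)}\;.
\end{equation}
Indeed, the integral of $|f|^2$ between $n$ and $n\pm1$ is a positive definite quadratic form in $(f_n,f'(n\pm))$ which depends only on $z$, and does so continuously.

\subsection{The energy window}

For an integer $N\geq 1$, define an interval of length $N^{-1}$ and a complex neighborhood of it by
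$$
I_N\;=\;\bigl\{E_l-\mbox{\rm sgn}(\bar v)\,\varepsilon\;:\;N^{-1}\leq\varepsilon\leq 2N^{-1}\bigr\}\;,\qquad
D_N\;=\;\bigl\{z\in\CM\;:\;\mbox{\rm dist}(z,I_N)\leq 2N^{-\frac32}\bigr\}\;.
$$
From now on $N$ is sufficiently large, in particular $N>|a|$ and $I_N\subset J$. For $z\in D_N$, Taylor expansion at $E_l$ gives
\begin{equation}
\label{eq-taylor}
(-1)^l\cos(k)\;=\;1+\Oo(N^{-2})\;,\qquad(-1)^l\,s\;=\;\frac{z-E_l}{2E_l}+\Oo(N^{-2})\;,\qquad\frac cN\;\leq\;|s|\;\leq\;\frac CN\;.
\end{equation}
Let $u$ be the solution with $u(0)=0$ and $u'(0\pm)=1$. Its value $u(a)$ is a continuous function of $z$ and of finitely many $v_n$. At $z=E_l$ it equals $\frac{\sin(\pi la)}{\pi l}\neq0$, whatever the $v_n$ are. By compactness,
\begin{equation}
\label{eq-source}
|u(a)|\;\geq\;c\qquad\mbox{for all }z\in D_N\mbox{ and all }\omega\;.
\end{equation}


\section{Second moments near a critical energy}
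\label{sec-moment}

The only random quantity that has to be estimated is
$$
Y_N(z)\;=\;\sum_{|n|\leq 3N}|u_n|^2\;.
$$

\begin{lemma}
\label{lem-moment}
For all $z\in D_N$ one has $\EE\,Y_N(z)\leq C$.
\end{lemma}

\noindent{\bf Proof.} Let $b_n$ solve \eqref{eq-rec} with every $v_n$ replaced by $\bar v$, and with the same initial values $b_0=0$, $b_1=s$ as $u_n$. Explicitly,
$$
b_n\;=\;(-1)^{l(n-1)}\,s\;\frac{\sin(n\theta)}{\sin(\theta)}\;,\qquad\mbox{where}\quad 2\cos(\theta)\;=\;(-1)^l\,(2\cos(k)+s\,\bar v)\;.
$$
Since $z=E_l-\mbox{\rm sgn}(\bar v)\,\varepsilon+\Oo(N^{-\frac32})$ for some $\varepsilon\in[N^{-1},2N^{-1}]$, the expansions \eqref{eq-taylor} turn the equation for $\theta$ into $4\sin^2(\frac\theta2)=\frac{|\bar v|\,\varepsilon}{2E_l}+\Oo(N^{-\frac32})$. As $\bar v\neq0$, it has a solution
$$
\theta\;=\;\Bigl(\frac{|\bar v|\,\varepsilon}{2E_l}\Bigr)^{\frac12}\,+\,\Oo(N^{-1})\;.
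$$
Hence $|\sin(\theta)|\geq cN^{-\frac12}$, while $|\sin(n\theta)|\leq e^{n|\Im m(\theta)|}\leq C$ for $0\leq n\leq3N$. Because $|s|\leq C/N$, there is a constant $K$ with
$$
|b_n|^2\;\leq\;\frac KN\;,\qquad 0\leq n\leq 3N\;.
$$
Now put $\widetilde v_n=v_n-\bar v$ and regard $s\,\widetilde v_nu_n$ as an inhomogeneous term in \eqref{eq-rec}. Variation of constants gives
$$
u_n\;=\;b_n\,+\,\sum_{j=1}^{n-1}b_{n-j}\,\widetilde v_j\,u_j\;,\qquad n\geq1\;.
$$
As $u_j$ depends only on $v_1,\ldots,v_{j-1}$, the random variables $1,\widetilde v_1u_1,\widetilde v_2u_2,\ldots$ are pairwise orthogonal. For $1\leq n\leq 3N$ it follows that
$$
\EE\,|u_n|^2\;=\;|b_n|^2+\sigma^2\sum_{j=1}^{n-1}|b_{n-j}|^2\;\EE\,|u_j|^2\;\leq\;\frac KN\,\Bigl(1+\sigma^2\sum_{j=1}^{n-1}\EE\,|u_j|^2\Bigr)\;.
$$
By induction, $\EE\,|u_n|^2\leq\frac KN\bigl(1+\frac{K\sigma^2}{N}\bigr)^{n-1}\leq\frac KN\,e^{3K\sigma^2}$. By reflection, $|u_{-n}|$ has the same distribution as $|u_n|$. Summing over $n$ gives the claim.
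\hfill$\Box$


\section{Lower bounds on transport}
\label{sec-transport}

\subsection{The tail of the Green function}

The Wronskian of $u$ and the Green function is of order $1$ on at least one side of $a$. If $u$ is small on the lattice, the Green function has to be large on that side.

\begin{lemma}
\label{lem-tail}
For all $\omega$ and all $z\in D_N$ with $\Im m(z)>0$,
$$
\int_{|x|\geq N}dx\;|G^z_\omega(x,a)|^2\;\geq\;\frac{c\,N^2}{Y_N(z)}\;.
$$
\end{lemma}

\noindent{\bf Proof.} Let $g=G^z_\omega(\,\cdot\,,a)$. By \eqref{eq-solution}, the Wronskian $u'g-ug'$ equals a constant $W_+$ to the right of $a$ and a constant $W_-$ to the left. The jump of $g'$ at $a$ gives $W_+-W_-=u(a)$. By \eqref{eq-source}, either $|W_+|\geq c$ or $|W_-|\geq c$. We treat the first case; the second is its mirror image.

For $n>N$, the first formula in \eqref{eq-cell} gives $s\,W_+=u_{n+1}\,g_n-u_n\,g_{n+1}$. On the right, express $g_n$ by the second formula in \eqref{eq-cell} and $g_{n+1}$ by the first. This yields
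$$
W_+\;=\;\frac{\cos(k)}{s}\,\bigl(u_{n+1}\,g_{n+1}-u_n\,g_n\bigr)\,-\,u_{n+1}\,g'((n+1)-)\,-\,u_n\,g'(n+)\;.
$$
Fix $m\in\{N+1,\ldots,2N\}$ and sum over $n=m,\ldots,m+N-1$. The first term telescopes, and its coefficient is $\Oo(N)$ by \eqref{eq-taylor}. With $\rho_n=\|g\|_{L^2(n-1,n+1)}$, the bound \eqref{eq-local} therefore gives
$$
N\,|W_+|\;\leq\;C\,N\,\bigl(|u_m|\,\rho_m+|u_{m+N}|\,\rho_{m+N}\bigr)\,+\,C\sum_{n=N+1}^{3N}|u_n|\,\rho_n\;.
$$
Averaging over the $N$ values of $m$ and applying the Cauchy-Schwarz inequality, we obtain
$$
N\,|W_+|\;\leq\;C\sum_{n=N+1}^{3N}|u_n|\,\rho_n\;\leq\;C\;Y_N(z)^{\frac12}\,\Bigl(2\int_N^\infty dx\;|g(x)|^2\Bigr)^{\frac12}\;.
$$
Since $|W_+|\geq c$, squaring proves the lemma.
\hfill$\Box$

\subsection{Proof of the averaged bound}

It suffices to prove \eqref{eq-mean} and \eqref{eq-as} for large $T$. Indeed, $M^J_q(a,T)$ and its expectation are strictly positive and, by Fatou's lemma, lower semicontinuous in $T$. So they are bounded away from zero on every interval $[1,T_0]$.

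\vspace{.2cm}

Given a large $T$, let $N$ be the power of $2$ with $N\leq T^{\frac23}<2N$. Then $E+\frac\imath T\in D_N$ for all $E\in I_N$. Restricting \eqref{eq-moment} to $E\in I_N$ and $|x|\geq N$, Lemma~\ref{lem-tail} gives
\begin{equation}
\label{eq-pathwise}
M^J_q(a,T)\;\geq\;\frac{c\,N^{q+2}}{T}\int_{I_N}\frac{dE}{Y_N(E+\frac\imath T)}\;.
\end{equation}
By Jensen's inequality and Lemma~\ref{lem-moment}, $\EE(1/Y_N)\geq1/\EE(Y_N)\geq c$. As $I_N$ has length $N^{-1}$,
$$
\EE\,M^J_q(a,T)\;\geq\;\frac{c\,N^{q+1}}{T}\;\geq\;c\;T^{\frac{2q-1}{3}}\;.
$$
This proves \eqref{eq-mean}, and with it Theorem~1 of \cite{DKS}.
\hfill$\Box$

\subsection{Proof of the almost sure bound}

We need one bound on $Y_N$ for all $T$ belonging to the same $N$. Each $u_n$ is entire in $z$, so $Y_N$ is subharmonic. For $E\in I_N$, the mean value inequality on the disc of radius $N^{-\frac32}$ around $E+\frac\imath T$ gives
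$$
Y_N(E+\tfrac\imath T)\;\leq\;Y_N^*(E)\;:=\;\frac{N^3}{\pi}\int_{|z-E|\leq 2N^{-3/2}}d^2z\;Y_N(z)\;.
$$
Let $Z_N$ be the average of $Y^*_N$ over $I_N$. Lemma~\ref{lem-moment} shows that $\EE\,Z_N\leq C$. Hence the sum of $j^{-2}Z_{2^j}$ over all large $j$ has finite expectation and is almost surely finite. Thus, almost surely, $Z_N\leq C_\omega(\log N)^2$ for all large powers $N$ of $2$. Applying Jensen's inequality to the energy integral in \eqref{eq-pathwise}, we find
$$
M^J_q(a,T)\;\geq\;\frac{c\,N^{q+1}}{T\,Z_N}\;\geq\;c_\omega\;T^{\frac{2q-1}{3}}\,(\log T)^{-2}\;,
$$
which proves \eqref{eq-as}.
\hfill$\Box$

\subsection{Remarks on the initial state}
\label{sec-compl}

\noindent{\bf Remark} Let $\varphi\in L^2(\RM)$ have compact support and satisfy $\int dx\,\sin(\pi lx)\,\varphi(x)\neq0$ for some $l$. Then the lower bounds \eqref{eq-mean} and \eqref{eq-as} hold for $\langle\varphi|M_q(T)|\varphi\rangle$ as well. By Plancherel's theorem, this quantity is given by \eqref{eq-moment} with $J=\RM$ and with $g=(H_\omega-z)^{-1}\varphi$ in place of $G^z_\omega(\,\cdot\,,a)$. Now $(u'g-ug')'=u\varphi$, so the values of the Wronskian on the two sides of the support differ by $\int dx\,u\,\varphi$. This integral is bounded away from zero for the same reason as in \eqref{eq-source}. Once $(-N,N)$ contains the support of $\varphi$, the rest of the proof is unchanged.
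\hfill$\diamond$

\vspace{.2cm}

\noindent{\bf Remark} Finally we justify the claim, not used above, that $M^\RM_q(a,T)=\infty$ for all $\omega$ and $T$. Choose $\delta>0$ such that $[a-\delta,a+\delta]$ contains no integer. On each half of this interval, $G^z_\omega(x,a)$ is a linear combination of $e^{\pm\imath k(x-a)}$. The jump of the derivative at $a$ forces one of the four coefficients to have modulus at least $(4|k|)^{-1}$. As $E\to\infty$ with $T$ fixed, the Gram matrix of the two exponentials on either half tends to $\delta$ times the identity. So the inner integral in \eqref{eq-moment} is at least $c/E$ for large $E$, which is not integrable. The proof of Theorem~\ref{theo-main} uses only the energies in $I_N$ and does not depend on this divergence.
\hfill$\diamond$


\end{document}
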